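# A Hilton–Milner theorem for finite circle geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adriaensen proved that a non-trivial intersecting family in a known finite circle geometry of order $q$ has fewer than $q^2/\sqrt2+2\sqrt2\,q+8$ circles. We determine the exact maximum, which is about $q^2/2$, and all extremal families, for every sufficiently large $q$. For Laguerre planes of even order, ovoidal or not, we do this for all $q\ge 8$. We also prove the explicit bound $(q+4)^2/2$ for all known geometries of order $q\ge7$, and the asymptotically sharp bound $q^2/2+O(q^{3/2})$ for every finite circle geometry.

## 1. Introduction

A *circle geometry* is a Möbius, Laguerre or Minkowski plane. These have $\rho=0,1,2$ parallel relations respectively; the axioms are recalled in Section 2. As in [2], the *known* finite circle geometries are:

- the ovoidal ones, given by the oval plane sections of an ovoid, an oval cone or a hyperbolic quadric in $\mathrm{PG}(3,q)$;
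- the Minkowski planes obtained from $\mathrm{PGL}(2,q)$ by composing the elements outside $\mathrm{PSL}(2,q)$ with a field automorphism.

A family of circles is *intersecting* if any two members meet. It is *trivial* if all members pass through one point. In a Laguerre plane of even order, nuclei count as points (see Section 3).

For a circle $x$ and a point $P\notin x$, the *Hilton–Milner family*, named after [10], is
$$\mathcal H(P,x)=\{x\}\cup\{y: P\in y,\ y\cap x\neq\emptyset\}.$$
For $q\ge3$ it is a non-trivial intersecting family of size
$$h=\binom{q+2-\rho}{2}+1 .$$

### Previous results

The largest intersecting families in the known geometries were determined by Meagher and Spiga [12] for $\mathrm{PGL}(2,q)$, and by Adriaensen [1, 2] in general. Stability near the maximum size was proved by Plaza [13] for $\mathrm{PGL}(2,q)$, and by Aguglia, Csajbók and Weiner [4] for polynomials.

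To our knowledge, the best result so far is [2, Theorem 1.2]: in a known circle geometry, every intersecting family with at least
$$\tfrac1{\sqrt2}q^2+2\sqrt2\,q+8$$
members is trivial. The recent paper [3] extends the constant $1/\sqrt2$ to polynomials of higher degree and describes it as the limit of the existing techniques. The paper [5] classifies maximum families of multivariate polynomials.

The concluding section of [2] asks whether a Hilton–Milner theorem holds. It also asks whether one can avoid the restriction to known geometries.

### New results

**Theorem A.** *There is an absolute constant $q_0$ such that, in every known circle geometry of order $q\ge q_0$, every non-trivial intersecting family $\mathcal F$ satisfies*
$$|\mathcal F|\le \binom{q+2-\rho}{2}+1 .$$
*Equality holds if and only if $\mathcal F$ is a Hilton–Milner family.*

**Theorem B.** *The conclusion of Theorem A holds in every Laguerre plane of even order $q\ge 8$, ovoidal or not.*

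We do not compute $q_0$. The next theorem improves the bound of [2] for every $q\geq 7$.

**Theorem C.** *In a known circle geometry of order $q\ge7$, every intersecting family with at least $(q+4)^2/2$ members is trivial.*

**Theorem D.** *In every finite circle geometry of order $q$, a non-trivial intersecting family has at most $q^2/2+O(q^{3/2})$ members, with an absolute implied constant. In particular, for large $q$ the largest intersecting families are the sets of all circles through a point.*

Section 7 gives the consequences for $\mathrm{PGL}(2,q)$ and for quadratic polynomials.

The main task is to find a point on more than half of the members, and there is little room to do so. For odd $q$, the $(q^2+1)/2$ squares of polynomials of degree at most one form an intersecting family in the classical Laguerre plane. It has only $(q+1)/2$ fewer members than a Hilton–Milner family, yet no point lies on more than $q$ of them.

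As in [2], we show that every point lies on few or on many members. We obtain this from the Gram matrix of the family itself, instead of the expander mixing lemma. For families with constant intersection size, degree bounds of this kind go back to Deza [7], Hall [8], and McCarthy and Vanstone [11]. There are two further ingredients. A positivity property (Lemma 3) controls tangent pairs, and an integrality argument (Section 6) gives the exact bound.

## 2. Preliminaries

A circle geometry consists of points, subsets called circles, and $\rho$ partitions of the points into parallel classes. Apart from a non-degeneracy condition, the axioms are as follows.

1. Three distinct, pairwise non-parallel points lie on a unique circle.
2. If $x$ is a circle, $P\in x$, and $Q\notin x$ is not parallel to $P$, then a unique circle through $P$ and $Q$ meets $x$ only in $P$.
3. Every circle meets every parallel class exactly once.
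4. Classes from different partitions meet exactly once.

We use the following standard facts about order $q$; see [2, §2]. There are $b=q(q^2+1-\rho)$ circles, each with $q+1$ points. A point lies on $q(q+1-\rho)$ circles, and two distinct non-parallel points lie on $q+1-\rho$ circles. Each partition has $q+1$ classes of size $q+\rho-1$.

The *residue* at a point $P$ is an affine plane of order $q$. Its points are the points other than $P$ that are not parallel to $P$. Its lines come from the circles through $P$ and the parallel classes missing $P$.

Distinct circles share at most two points, and are *tangent* if they share exactly one. Two circles through $P$ are tangent exactly when their lines in the residue are parallel. Thus the circles through $P$ split into *pencils* of $q$ mutually tangent circles. Together with axiom 2, this gives
$$\#\{y\ni P: y\text{ tangent to }x\}=\begin{cases}q-1,&P\in x,\\ q+1-\rho,&P\notin x.\end{cases}\tag{1}$$
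In particular, every circle is tangent to $q^2-1$ others.

A circle $x\not\ni P$ gives an oval in the projective closure of the residue at $P$. It consists of the points of $x$ not parallel to $P$, together with the $\rho$ points at infinity of the parallel classes. A circle through $P$ is tangent to $x$ exactly when its line is tangent to this oval.

We use Qvist's theorem [14]. In a plane of odd order, every point lies on at most two tangents to an oval. In a plane of even order, the tangents are exactly the lines through one point.

**Lemma 1.** *Let $x\ne x'$ be circles missing $P$.*

*(a) Exactly $h-1$ circles through $P$ meet $x$.*

*(b) At most $(q+1)(q+11)/4$ circles through $P$ meet both $x$ and $x'$.*

*Proof.* (a) This is the count in [2, Lemma 6.1]. There are $\binom{q+1-\rho}2$ circles through $P$ meeting $x$ twice, and $q+1-\rho$ meeting it once.

(b) Count triples $(Q,Q',y)$ with $Q\in x$, $Q'\in x'$ and $P,Q,Q'\in y$. Each pair $Q\ne Q'$ gives at most one triple. Each of the at most two pairs $Q=Q'$ gives at most $q+1$. Hence
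$$\sum_{y\ni P}|y\cap x|\,|y\cap x'|\le (q+1)(q+3).$$
At most $2(q+1)$ circles through $P$ are tangent to $x$ or $x'$. Every other circle through $P$ meeting both contributes $4$ to the sum. ∎

## 3. Laguerre planes of even order

Let $\rho=1$ and let $q$ be even. We first recall the extension by nuclei, which does not require the plane to be ovoidal.

The relation "equal or tangent" is an equivalence relation. Indeed, let $y$ be tangent to $x$, and let $w\neq x$ be tangent to $y$ at $P$. If $P\in x$, then $x,y,w$ lie in one pencil. If $P\notin x$, then both $y$ and the line at infinity are tangent to the oval of $x$ in the residue at $P$. By Qvist's theorem, so is the line $w$, which is parallel to $y$.

There are $q$ equivalence classes, each of size $q^2$. For each class, adjoin a new point, its *nucleus*, to all circles in the class. Regard the nuclei as one further parallel class. In the ovoidal case this is the extended plane of [2]. The extended structure has the following properties.

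- There are $q+2$ parallel classes, and each circle meets each class once.
- Distinct circles share $0$ or $2$ points.
- Two points in different classes lie on exactly $q$ circles.

For the last property when one point is a nucleus, note that the $q$ pencils at an original point have distinct nuclei. The extension does not change which circles meet.

Let $P$ be any point of the extended structure, and let $x\ne x'$ be circles missing $P$. Double counting gives
$$\sum_{y\ni P}|y\cap x|=q(q+1),\qquad \sum_{y\ni P}|y\cap x|\,|y\cap x'|\le q(q+1)+2q.$$
So exactly $h-1=q(q+1)/2$ circles through $P$ meet $x$, and at most $q(q+3)/4$ meet both $x$ and $x'$.

**Proof of Theorem B.** Let $\mathcal F$ be non-trivial and intersecting, with $f=|\mathcal F|\ge h$. Write $d(Q)$ for the number of members through $Q$. For $a\in\mathbb R^{\mathcal F}$ we have
$$\sum_Q\Big(\sum_{x\in\mathcal F,\ x\ni Q}a_x\Big)^2=2\Big(\sum_x a_x\Big)^2+q\sum_x a_x^2.\tag{2}$$
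Taking $a=\mathbf 1$ gives $\sum_Q d(Q)^2=f(2f+q)>fq(q+2)$. The degrees in each class sum to $f$, so some class $K$ satisfies
$$\sum_{Q\in K}d(Q)(d(Q)-q)>0.$$
Choose $P\in K$ with $s=d(P)>q$, and put $m=f-s\ge1$.

Apply (2) with $a_x=1/s$ if $P\in x$ and $a_x=-1/m$ otherwise. Keeping only the points of $K$ on the left gives
$$1+\frac1{m^2}\sum_{Q\in K\setminus\{P\}}d(Q)^2\le \frac qs+\frac qm.\tag{3}$$
The degrees on $K\setminus\{P\}$ sum to $m$. Therefore
$$0<\sum_{Q\in K}d(Q)(d(Q)-q)\le (s-q)\Big(s-\frac{m^2}{s}\Big).$$
Thus $s>m$, and so $s>f/2>2q$.

Inequality (3) also gives $1\le q/s+q/m$, that is, $f\le s^2/(s-q)$. The right side increases for $s\ge 2q$. If $m\ge2$, then $s\le q(q+3)/4$, and hence
$$f\le\frac{q(q+3)^2}{4(q-1)}<\frac{q(q+1)}2,$$
because $q^2-6q-11>0$ for $q\ge8$. This contradicts $f\ge h$.

So $m=1$. Then $\mathcal F$ is contained in a Hilton–Milner family, and equals it since $f\ge h$. ∎

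## 4. The Gram matrix of an intersecting family

In Sections 4–6 the geometry is not a Laguerre plane of even order. Theorem B already covers those planes.

Let $\mathcal F$ be an intersecting family of size $f$. Let $\mathbf 1_P\in\mathbb R^{\mathcal F}$ be the indicator vector of the members through $P$, and let $d(P)$ be their number. Define a matrix indexed by $\mathcal F$ by
$$\Gamma_{xy}=|x\cap y|-2 .$$
Its diagonal entries are $q-1$. Its other entries are $-1$ for tangent pairs and $0$ otherwise.

Let $\gamma(x)$ be the sum of row $x$, let $\gamma$ be the average row sum, and put $D=2f+\gamma$. Writing $S_j=\sum_P d(P)^j$, we have
$$\sum_{P\in x}d(P)=2f+\gamma(x)\quad(x\in\mathcal F),\qquad S_1=f(q+1),\qquad S_2=fD.\tag{4}$$

If the entries of $a\in\mathbb R^{\mathcal F}$ sum to zero, then $a^T\Gamma a=\sum_Q(\mathbf 1_Q^Ta)^2$. Take
$$a_P=\mathbf 1_P-\frac{d(P)}f\mathbf 1$$
and keep only the term $Q=P$. This gives
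$$d(P)^2\Big(1-\frac{d(P)}f\Big)^2\le a_P^T\Gamma a_P.\tag{5}$$

**Lemma 2.**

*(a) If all eigenvalues of $\Gamma$ are at most $\Lambda$, then $d(P)(1-d(P)/f)\le\Lambda$ for every $P$.*

*(b) If $p\le1$ and $d(P)\le pf$ for every $P$, then $(2f+\gamma)(1-p)^2\le q^2-q-\gamma$.*

*Proof.* Part (a) follows from (5), since $\|a_P\|^2=d(P)(1-d(P)/f)$.

For (b), expanding and using (4) gives
$$\sum_P a_P^T\Gamma a_P=\sum_{x,y}\Gamma_{xy}|x\cap y|-\frac2f\sum_x\gamma(x)(2f+\gamma(x))+\gamma D.$$
The first sum on the right is $f(q^2-q+\gamma)$. The second sum is at least $f\gamma D$, by convexity. So the right side is at most
$$f(q^2-q+\gamma)-\gamma D\le f(q^2-q-\gamma).$$
By (5), the left side is at least $(1-p)^2fD$. ∎

**Lemma 3.** *If the geometry is known and $q\ge4$, then all eigenvalues of $\Gamma$ lie in $[0,2q]$. In particular, $0\le\gamma\le q-1$.*

*Proof.* We first split the set of all circles into $\nu\in\{1,2\}$ blocks of size $b/\nu$, with no tangencies between blocks. For one block, let $A$ be the adjacency matrix of tangency, $N$ the circle–point incidence matrix, and $B=NN^T$. Thus $B_{xy}=|x\cap y|$. Write $J$ for an all-one matrix. We claim that the blocks can be chosen so that
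$$(A+(q+1)I)(A-(q-1)I)=\nu\big((q+1)J-B\big).\tag{6}$$

*Möbius and Minkowski planes of odd order.* By [2, §4, including Lemmas 4.4 and 4.6], the tangency graph has two components of equal size. Two distinct circles in one component have $2(q-1)$ common tangent circles if they meet, and $2(q+1)$ if they are disjoint. Comparing entries gives (6) with $\nu=2$.

*Möbius and Minkowski planes of even order, and ovoidal Laguerre planes of odd order.* Take $\nu=1$. Let $A'$ be the adjacency matrix for meeting in two points, so that $B=(q+1)I+A+2A'$. By [1] (see the eigenvalue matrices in [2, §3]), $A$ and $A'$ commute. Their joint eigenvalues on $\mathbf 1^\perp$ are
$$(q-1,-q),\qquad(-q-1,0),\qquad(\rho-2,\eta),$$
where $2\eta=q^2-q$ for $\rho=0,1$, and $2\eta=q^2-q-2$ for $\rho=2$. Substitution verifies (6) on $\mathbf 1^\perp$. Both sides multiply $\mathbf 1$ by $q^2(q^2-1)$. This proves the claim.

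By (1),
$$AN=(\rho-2)N+(q+1-\rho)J.$$
The column space $U$ of $N$ contains $\mathbf 1$, and $A\mathbf 1=(q^2-1)\mathbf 1$. It follows that $A$ acts as $\rho-2$ on $U\cap\mathbf 1^\perp$. On $U^\perp$, both $B$ and $J$ vanish, so by (6) every eigenvalue of $A$ there is $q-1$ or $-q-1$.

The matrix $\Gamma$ is block diagonal, and each of its blocks is a principal submatrix of the corresponding $(q-1)I-A$. Hence its eigenvalues are at most $2q$.

For the lower bound, consider
$$E=(A-(q-1)I)(A-(\rho-2)I)-\nu(q-1)J.$$
It annihilates $\mathbf 1$, and its eigenvalues on $\mathbf 1^\perp$ belong to $\{0,\,2q(q+\rho-1)\}$. So $E$ is positive semidefinite. Eliminating $A^2$ by (6) gives
$$E=(q+\rho-1)\big((q-1)I-A\big)-\nu(B-2J).$$
On the members of $\mathcal F$ in the block, both $(q-1)I-A$ and $B-2J$ restrict to the corresponding block of $\Gamma$. Thus $(q+\rho-1-\nu)\Gamma$ is positive semidefinite. The scalar is positive for $q\ge4$. ∎

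## 5. Proofs of Theorems C and D

**Proof of Theorem C.** Put $p=4/(q+3)<1/2$ and
$$f_0=\frac{q(q+3)^2}{2(q-1)}=\frac{q(q-1)}{2(1-p)^2}=\frac{2q}{p(1-p)}.$$
For $q\ge7$ we have $f\ge(q+4)^2/2>f_0$. Since $\gamma\ge0$, Lemma 2(b) gives a point $P$ with $t=d(P)/f>p$.

By Lemmas 2(a) and 3, $t(1-t)\le 2q/f<p(1-p)$. Hence $t>1-p$, and
$$d(P)>\frac{(q-1)(q+4)^2}{2(q+3)}>\binom{q+2}2\ge h-1.$$
The middle inequality is equivalent to $q^2-3q-22>0$. By Lemma 1(a), every member contains $P$. ∎

**Proof of Theorem D.** We may assume that $q$ is large. Möbius and Minkowski planes of even order are ovoidal, by Dembowski [6] and Heise [9]. So Theorems B and C cover even $q$, and we assume that $q$ is odd.

Two distinct circles $x,y$ have at most $3q$ common tangent circles. To see this, classify such circles by the point $P$ where they touch $x$. For each $P\notin y$ there are at most two, by Qvist's theorem in the residue at $P$. The case $P\in y$ occurs only if $x,y$ are tangent at $P$, and then contributes $q-2$ circles.

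Suppose that an intersecting family has more than $q^2/2+15q^{3/2}$ members. Choose a subfamily $\mathcal F$ with
$$q^2/2+15q^{3/2}<f\le q^2.$$
The square of its tangency matrix has row sums at most $f+3qf\le4q^3$. Hence the operator norm of $\Gamma$ is at most $\Lambda=3q^{3/2}$, and $|\gamma|\le\Lambda$.

If all degrees were at most $f/2$, they would be at most $2\Lambda$ by Lemma 2(a). Lemma 2(b) with $p=2\Lambda/f$ would then give $2f-9\Lambda\le q^2+\Lambda$, a contradiction.

So some $P$ has $d(P)>f/2$. Lemma 2(a) now gives $d(P)>f-2\Lambda>h-1$. By Lemma 1(a), every circle of the original family contains $P$. ∎

## 6. Proof of Theorem A

**Proposition 4.** *In a known geometry of sufficiently large order, other than a Laguerre plane of even order, every intersecting family of size exactly $h$ has a point of degree greater than $h/2$.*

*Proof.* Suppose that there are counterexamples with $q\to\infty$. All asymptotic notation refers to such a sequence and is uniform over points. We have
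$$2f=2h=q^2+(3-2\rho)q+\rho^2-3\rho+4.\tag{7}$$

Let $n(P,Q)$ be the number of members containing both $P$ and $Q$. We show that $n(P,Q)$ is very close in mean square to a constant multiple of $d(P)d(Q)$. We then show that such a close approximation is impossible.

### Step 1. The degrees

Let $\Delta$ be the maximum degree, and put
$$\mu=S_2/S_1,\qquad \sigma=S_3/S_2.$$
By Cauchy–Schwarz, $\mu\le\sigma\le\sqrt{S_4/S_2}\le\Delta$. Since $\Delta\le f/2$, Lemmas 2(a) and 3 give $\Delta\le4q$.

By Lemma 3, $a\mapsto\sqrt{a^T\Gamma a}$ is a seminorm. Also $\mathbf 1_P^T\Gamma\mathbf 1_P\le q\,d(P)$ and $\mathbf 1^T\Gamma\mathbf 1=f\gamma$. Applying the triangle inequality in (5), at a point of maximum degree, gives
$$\Delta(1-\Delta/f)\le\sqrt{q\Delta}+\Delta\sqrt{\gamma/f}.$$
Together with (4) and (7), this yields
$$\Delta\le q+O(1+\sqrt\gamma),\qquad \mu=q+2-2\rho+O\Big(\frac{1+\gamma}q\Big).\tag{8}$$
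Since $0\le\gamma<q$, it follows that $S_4/S_2^2=(2+o(1))/q^2$.

### Step 2. An upper bound for the approximation error

Let $\mathcal N$ be the set of ordered pairs $(P,Q)$ of distinct non-parallel points. Double counting gives
$$\sum_{\mathcal N}n(P,Q)^2=\sum_{x,y\in\mathcal F}|x\cap y|(|x\cap y|-1)=f(q^2-q+2f+2\gamma).$$
Here we used that a member is tangent to $q-1-\gamma$ other members on average. By (4) and convexity,
$$\sum_{\mathcal N}n(P,Q)d(P)d(Q)=\sum_{x\in\mathcal F}(2f+\gamma(x))^2-S_3\ge S_2(D-\sigma).$$

For a parallel class $K$, put $C_K=\sum_{P\in K}d(P)^2$. Inclusion–exclusion, followed by Cauchy–Schwarz over the $q+1$ classes of each partition, gives
$$\sum_{\mathcal N}d(P)^2d(Q)^2=S_2^2-\sum_KC_K^2+(\rho-1)S_4\le\theta S_2^2,$$
where
$$\theta=1-\frac\rho{q+1}+(\rho-1)\frac{S_4}{S_2^2},\qquad \frac1\theta=1+\frac\rho q+\frac{\rho^2-3\rho+2+o(1)}{q^2}.$$

Define
$$c=\frac{D-\sigma}{\theta S_2}=\frac2{q^2}\big(1+O(1/q)\big),\qquad z(P,Q)=c\,d(P)d(Q),$$
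and
$$R_P=\sum_{Q:\,(P,Q)\in\mathcal N}\big(n(P,Q)-z(P,Q)\big)^2,\qquad R=\sum_PR_P.$$
The three sums above imply
$$\frac Rf\le q^2-q+2f+2\gamma-\frac{(D-\sigma)^2}{f\theta}.$$

Put $u=\sigma-\gamma=O(q)$, so that $D-\sigma=2f-u$. Using (7) and the expansion of $1/\theta$, we get
$$\frac{(2f-u)^2}{f\theta}=4f-4u+\frac{u^2}f+2\rho q-\frac{4\rho u}q-2\rho^2+4+o(1).$$
Using (7) once more,
$$0\le\frac Rf\le4(\sigma-q)-2\gamma+\rho^2+3\rho-8+\frac{4\rho u}q-\frac{u^2}f+o(1).\tag{9}$$

By (8) and (9), $2\gamma\le O(1+\sqrt\gamma)$. Hence $\gamma=O(1)$. Therefore $\Delta$, $\sigma$ and $u$ are all $q+O(1)$, and $\mu=q+2-2\rho+o(1)$. Substituting into (9) and dropping the term $-2\gamma\le0$ gives
$$R/f\le4(\sigma-\mu)+\rho^2-\rho-2+o(1).$$

Set
$$v(P)=\frac{4\,d(P)(d(P)-\mu)^2}{D},\qquad \varepsilon=\begin{cases}0,&\rho=0,1,\\1,&\rho=2.\end{cases}$$
Then $\sum_Pv(P)=4(S_3-\mu S_2)/D=4f(\sigma-\mu)$. We have proved
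$$\sum_P\big(R_P-v(P)\big)\le(\varepsilon-1+o(1))\,q^2.\tag{10}$$

### Step 3. A lower bound for the same sum

We have
$$\sum_Pd(P)(\Delta-d(P))=S_1(\Delta-\mu)=O(q^3).\tag{11}$$
Call $Q$ *full* if $d(Q)\ge q-q^{1/4}$. By (11), the points that are not full have total degree $O(q^{11/4})$. Since $S_1=(\frac12+o(1))q^3$, there are $(\frac12+o(1))q^2$ full points.

In particular, for every $P$ there are at least $q^2/3$ full points $Q$ with $(P,Q)\in\mathcal N$. For these,
$$z(P,Q)=2d(P)/q+O(q^{-3/4}).\tag{12}$$

Call $P$ *high* if $d(P)\ge q-q^{1/3}$, *middle* if $|d(P)-q/2|\le q^{2/3}$, and *ordinary* otherwise. We treat the three types separately.

**Ordinary points.** We claim that $R_P\ge v(P)$. Write $d=d(P)$.

First suppose that $d\le q/8$. Then $0\le z(P,Q)\le1/2$ for all $Q$. Since $n(P,Q)$ is a non-negative integer,
$$\big(n(P,Q)-z(P,Q)\big)^2\ge n(P,Q)/4.$$
Summing over $Q$ gives $R_P\ge qd/4$, whereas $v(P)\le5d$.

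Now suppose that $d>q/8$, and put
$$\delta=\min\{d,\ |d-q/2|,\ q-d\}>q^{1/3}.$$
The distance from $2d/q$ to the nearest integer is $2\delta/q$. By (12), each full $Q$ with $(P,Q)\in\mathcal N$ contributes at least $(\delta/q)^2$ to $R_P$. Thus $R_P\ge\delta^2/3$.

If $\delta\ge q^{2/3}$, this exceeds $v(P)$, which is $O(q)$. Otherwise $\delta=q-d$, and $v(P)=O(\delta^2/q)$. The claim follows in both cases.

**Middle points.** Let $k$ be their number. By (11), $k=O(q)$. Each has $v(P)=(\frac12+o(1))q$. If $(P,Q)\in\mathcal N$ and both points are middle, then $z(P,Q)=\frac12+o(1)$. By integrality, this pair contributes at least $\frac14-o(1)$ to $R_P$.

At most $qk+o(q^2)$ ordered pairs of middle points are equal or parallel. This is clear for $\rho\le1$. For $\rho=2$, call a class *rich* if it contains more than $q^{2/3}$ middle points. There are $O(q^{1/3})$ rich classes, so $O(q^{2/3})$ points lie in two rich classes. These points account for $o(q^2)$ equal or parallel pairs. Every other middle point is equal or parallel to at most $q+1+q^{2/3}$ middle points.

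Consequently,
$$\sum_{P\text{ middle}}(R_P-v(P))\ge\frac{k^2-qk}4-\frac{qk}2-o(q^2)\ge-\Big(\frac9{16}+o(1)\Big)q^2.\tag{13}$$

**High points.** Here $v(P)=O(q^{-1/3})$, so these values sum to $o(q^2)$. We claim that
$$\sum_{P\text{ high}}(R_P-v(P))\ge(\varepsilon-o(1))q^2.\tag{14}$$
This is immediate for $\rho\le1$, so let $\rho=2$.

Fix a full point $P$. The points not parallel to $P$ form a $q\times q$ grid. Regard $n(P,Q)-z(P,Q)$ as a matrix on this grid.

For any real $q\times q$ matrix with row sums $r_i$ and column sums $r'_j$, having common mean $\bar r$, the sum of the squared entries is at least
$$\frac1q\sum_i(r_i-\bar r)^2+\frac1q\sum_j(r'_j-\bar r)^2.$$
This follows by projecting onto two orthogonal spaces: the matrices with total sum zero that are constant along rows, and those that are constant along columns.

Each row or column of our grid is a parallel class with its unique point $P'$ parallel to $P$ removed. The sum of our matrix along it is
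$$d(P)-c\,d(P)\big(f-d(P')\big).$$
As the row or column varies, $P'$ runs over the points other than $P$ in the two classes through $P$. Hence
$$R_P\ge\frac{c^2d(P)^2}q\sum_{K\ni P}\Big(C_K-d(P)^2-\frac{(f-d(P))^2}q\Big).$$

Let $g_K$ be the number of full points in $K$. Then $C_K\ge q^2g_K-o(q^3)$. Also $c^2d(P)^2/q=(4+o(1))/q^3$ and $(f-d(P))^2/q=(\frac14+o(1))q^3$. Therefore
$$R_P\ge\sum_{K\ni P}\Big(\frac{4g_K}q-1\Big)-o(1).$$

There are $2(q+1)$ classes, and $\sum_Kg_K=(1+o(1))q^2$. By Cauchy–Schwarz, $\sum_Kg_K^2\ge(\frac12-o(1))q^3$. Summing over full points gives
$$\sum_{P\text{ full}}R_P\ge\frac4q\sum_Kg_K^2-\sum_Kg_K-o(q^2)\ge(1-o(1))q^2.$$
Full points are high, so (14) follows.

Adding the contributions of the three types, we obtain
$$\sum_P\big(R_P-v(P)\big)\ge\Big(\varepsilon-\frac9{16}-o(1)\Big)q^2.$$
This contradicts (10). ∎

**Proof of Theorem A.** Theorem B handles Laguerre planes of even order. In any other known geometry, let $\mathcal F$ be non-trivial and intersecting, with $|\mathcal F|\ge h$.

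Two distinct circles share at most two points, so some set of at most four members has empty intersection. Extend it to a subfamily $\mathcal F'$ of size exactly $h$. By Proposition 4, some point $P$ lies on more than half of the members of $\mathcal F'$.

Let $m\ge1$ be the number of members of $\mathcal F'$ missing $P$. Lemmas 2(a) and 3 give $m<4q$. If $m\ge2$, then Lemma 1(b) gives
$$h\le (q+1)(q+11)/4+4q,$$
which is false for large $q$. So $m=1$, and Lemma 1(a) gives $\mathcal F'=\mathcal H(P,x)$ for some $x$.

Since $h-1>(q+1)(q+11)/4$, Lemma 1(b) shows that $x$ is the only member of $\mathcal F$ missing $P$. Every other member contains $P$ and meets $x$. Thus $\mathcal F=\mathcal H(P,x)$. ∎

## 7. Two consequences

The graphs of the elements of $\mathrm{PGL}(2,q)$, acting on the projective line, are the circles of the ovoidal Minkowski plane. Theorem A therefore gives the following.

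**Corollary 5.** *Let $q\ge q_0$. An intersecting subset of $\mathrm{PGL}(2,q)$ that lies in no coset of a point stabiliser has at most $\binom q2+1$ elements. Equality holds exactly for the sets*
$$\{g_0\}\cup\{g: g(\alpha)=\beta,\ g_0^{-1}g\text{ has a fixed point}\},\qquad g_0(\alpha)\ne\beta.$$

We also obtain the exact threshold in degree two for the polynomial problem studied in [2, 3, 4].

**Corollary 6.** *Let $q\ge8$ be a prime power that is even or at least $q_0$. Consider families of polynomials of degree at most two over $\mathbb F_q$ whose graphs in $\mathbb F_q^2$ meet pairwise but have no common point. The maximum size of such a family is $q(q+1)/2$.*

*Proof.* Define the value of a polynomial at $\infty$ to be its quadratic coefficient. The extended graphs are the circles of an ovoidal Laguerre plane. For even $q$, the nucleus records the linear coefficient.

No two members of such a family differ by a non-zero constant. Hence at most $q$ members pass through any point at infinity or any nucleus. A family with more than $q$ members is therefore non-trivial in the Laguerre plane.

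The family cannot equal $\mathcal H(P,x)$. Otherwise $P=(\alpha,\beta)$ would be an affine point, and the family would contain both $x$ and $x+\beta-x(\alpha)$. So Theorems A and B bound its size by $h-1=q(q+1)/2$.

To attain the bound, take $P=(\alpha,\beta)$ affine and delete $x+\beta-x(\alpha)$ from $\mathcal H(P,x)$. For each remaining $y\neq x$, the difference $y-x$ either has degree one or is a quadratic with a root in $\mathbb F_q$. Thus the remaining graphs meet pairwise in $\mathbb F_q^2$. They have no common point, since $x$ misses $P$ and more than $q$ of them contain $P$. ∎
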